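# One Cross-Composition for the Sparsification Lower Bounds on Coloring, Hamiltonian Cycle, and Dominating Set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jansen and Pieterse proved that, unless $\mathsf{NP\subseteq coNP/poly}$, the $n$-vertex instances of 4-Coloring, (Directed) Hamiltonian Cycle, and (Connected) Dominating Set cannot be compressed to $O(n^{2-\varepsilon})$ bits in polynomial time, for any $\varepsilon>0$. Their proof uses three separate cross-compositions, each with its own source problem and selection gadgets. We derive all of these bounds from one gadget-free composition and three short reductions. The same proof covers 3-Coloring, and Dominating Set on split graphs. For completeness, we also include short proofs of the matching bounds for $d$-Not-All-Equal-SAT.

## 1 Introduction

**Background.** A graph on $n$ vertices can be stored in $n^2$ bits. Sparsification asks whether a polynomial-time algorithm can do substantially better when it only has to preserve the answer to a fixed decision problem. Dell and van Melkebeek [6] showed that $O(n^{2-\varepsilon})$ bits are out of reach for Vertex Cover, unless $\mathsf{NP\subseteq coNP/poly}$. The main theorem of Jansen and Pieterse [10] establishes the same for 4-Coloring, (Directed) Hamiltonian Cycle, and (Connected) Dominating Set.

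Such bounds are proved by packing $t$ inputs of an NP-hard problem into a graph on roughly $\sqrt t$ vertices, which is a *yes*-instance exactly when one of the inputs is. Much of the work in [10] goes into selecting one input and switching off the others, and this is done anew for each problem. Coloring needs trees of triangles, a twelve-vertex gadget, and an NP-hardness proof for a tailored source problem. Hamiltonian Cycle needs a chain of selector vertices. Dominating Set needs identifiers for the rows of a table of inputs and a binary encoding of its columns.

**Our results.** We give a simpler proof of this theorem in its full strength (Theorems 4, 6, and 9). Its only nontrivial external ingredients are the general cross-composition theorem and the NP-hardness of 3-Coloring.

We select the input once, in Multicolored Independent Set, where ordinary edges do the job. The resulting instance has $N$ vertices in $k$ classes, and $k$ *does not depend on $t$*. A subsequent reduction therefore cannot afford a vertex for each edge, but it can afford one for each pair consisting of a vertex and a class. This is enough for all three problems, and none of the reductions needs to know that the instance came from a composition.

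| Target problem | Vertices | Construction |
|---|---|---|
| 3-Coloring | $4N+2$ | two copies of each vertex, two odd cycles per class |
| Directed Hamiltonian Cycle | $3kN+2$ | one path checks a solution, a second collects the rest |
| (Connected) Dominating Set | $(k+1)N$ | a clique, and one checker per vertex and class |

The paper [10] also determines the kernel size of $d$-NAE-SAT. We prove that result in Section 7, so that all of its sparsification bounds are covered, but we claim no new idea there.

**Related work.** Our composition is essentially the one that Dell and Marx [5] gave for Vertex Cover, started from 3-Coloring instead of Multicolored Biclique. What we add are reductions that make this one composition suffice.

The coloring bound was extended to three colors in [11], by another dedicated cross-composition. Chen et al. [3] generalized its list version to List $H$-Coloring. They compose Clique into an annotated list coloring problem in nine construction steps and then replace the annotations by gadgets. Like them, we use a bipartite graph with two-element lists in which only one pair of colors conflicts. Odd cycles as constraint gadgets go back at least to Lovász [14].

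We are not aware of a later simplification of the other two bounds. Our Hamiltonian cycle construction borrows the three-vertex path gadget of [10] (see also [1]), together with the idea of collecting unused gadgets in the opposite direction. Jacob, Włodarczyk, and Zehavi [8] reduce Multicolored Clique to Directed Hamiltonian Cycle to prove hardness for the feedback vertex set parameterization. They also represent each vertex by a path on $O(k)$ vertices. Our domination construction is a variant of the textbook reduction from Independent Set [4, Chapter 13], which spends a vertex on every edge.

## 2 Preliminaries

We write $[r]=\{1,\dots,r\}$. Undirected graphs are simple, so a vertex counts as non-adjacent to itself.

A *generalized kernel of size $h$* for a parameterized problem is a polynomial-time algorithm that maps each instance with parameter $p$ to an equivalent instance of some fixed problem, with length and parameter at most $h(p)$. It is a *kernel* if the two problems coincide. Unless stated otherwise, the parameter is the number $n$ of vertices or variables.

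A *degree-$r$ cross-composition* of a language $L$ into a parameterized problem $Q$ is a polynomial-time algorithm that maps any sequence $x_1,\dots,x_t$ to one instance of $Q$ such that:

1. the output is a *yes*-instance if and only if some $x_i$ belongs to $L$, and
2. its parameter is $O(t^{1/r}\cdot\max_i|x_i|^c)$ for a constant $c$.

Malformed inputs are tacitly replaced by a fixed *no*-instance. The following is a special case of the theorem of Bodlaender, Jansen, and Kratsch, on which [10] relies as well.

**Theorem 1** ([2, Theorem 3.8]). *Suppose that a language that is NP-hard under Karp reductions has a degree-$r$ cross-composition into $Q$. Then $Q$ has no generalized kernel of size $O(p^{r-\varepsilon})$ for any $\varepsilon>0$, unless $\mathsf{NP\subseteq coNP/poly}$.*

We apply it to the NP-hard problems 3-Coloring and 3-SAT [7].

## 3 Multicolored independent set

All three reductions start from the following problem.

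> **Multicolored Independent Set**
>
> **Input:** A graph $G=(V,E)$ on $N$ vertices and a partition of $V$ into $k$ cliques $V_1,\dots,V_k$, called *classes*, each of odd size at least three.
>
> **Question:** Does $G$ have an independent set of size $k$?

We call such a set a *solution*. It contains exactly one vertex of each class.

**Lemma 2.** *Given $t$ graphs with at most $m$ vertices each, one can compute in polynomial time an instance of Multicolored Independent Set with $k=2m$ and $N=O(m\sqrt t)$ that has a solution if and only if one of the graphs is 3-colorable.*

*Proof.* Let $s$ be the least odd integer with $s^2\ge t$. After adding isolated vertices and repeating an input, we have graphs $G_{i,j}$ for $i,j\in[s]$, all on the vertex set $[m]$. Build $G$ as follows.

1. For each $u\in[m]$, create two cliques $\{a_u(i,c): i\in[s],\,c\in[3]\}$ and $\{b_u(j,c): j\in[s],\,c\in[3]\}$. These are the classes, and each has odd size $3s$.
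2. Join $a_u(i,c)$ to $a_v(i',c')$ whenever $i\ne i'$. Join $b_u(j,c)$ to $b_v(j',c')$ whenever $j\neq j'$.
3. Join $a_u(i,c)$ to $b_v(j,c')$ if $u=v$ and $c\ne c'$, or if $uv\in E(G_{i,j})$ and $c=c'$.

In a solution, all $a$-vertices share one index $i$ and all $b$-vertices share one index $j$, by Step 2. By the first rule of Step 3, a solution therefore has the form
$$\{a_u(i,f(u)),\ b_u(j,f(u)) : u\in[m]\}$$
for some $f\colon[m]\to[3]$. A set of this form can only contain edges from the second rule of Step 3. It is thus independent if and only if $f$ properly colors $G_{i,j}$. ∎

**Corollary 3.** *Suppose that Multicolored Independent Set reduces in polynomial time to a graph problem $Q$, with $O(kN)$ vertices in the output. Then $Q$ has no generalized kernel of size $O(n^{2-\varepsilon})$ for any $\varepsilon>0$, unless $\mathsf{NP\subseteq coNP/poly}$.*

*Proof.* Lemma 2 followed by the reduction produces $O(m^2\sqrt t)$ vertices. This is a degree-2 cross-composition of 3-Coloring into $Q$, so Theorem 1 applies. ∎

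In the next three sections, $G=(V,E)$ with classes $V_1,\dots,V_k$ is an arbitrary instance of Multicolored Independent Set. Each construction clearly takes polynomial time.

## 4 Coloring

We represent each vertex of $G$ twice and let color $0$ mean "selected". The two copies use different colors for "not selected", so that only selected vertices can conflict.

**Theorem 4.** *For every $q\ge3$, and in particular for $q=4$, the $q$-Coloring problem has no generalized kernel of size $O(n^{2-\varepsilon})$ for any $\varepsilon>0$, unless $\mathsf{NP\subseteq coNP/poly}$.*

*Proof.* Construct a graph $H$ on $4N+2$ vertices.

1. Create adjacent vertices $p_1,p_2$. For each $v\in V$, create a neighbor $v^1$ of $p_2$ and a neighbor $v^2$ of $p_1$.
2. For each edge $uv\in E$, add the edges $u^1v^2$ and $v^1u^2$.
3. For each $v\in V$ and $h\in\{1,2\}$, create a neighbor $\hat v^h$ of $v^h$. For each class $V_i$ and each $h$, connect the vertices $\{\hat v^h: v\in V_i\}$ into a cycle. Its length $|V_i|$ is odd.

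**Claim 5.** *$H$ is 3-colorable if and only if $G$ has a solution.*

*Proof.* ($\Rightarrow$) Name the colors $0,1,2$ so that $p_h$ has color $h$. Then each $v^h$ has color $0$ or $h$. An odd cycle uses all three colors, so for all $i$ and $h$ there is a $v\in V_i$ for which $\hat v^h$ has color $h$. This forces color $0$ on $v^h$.

We can thus choose $x_i,y_i\in V_i$ such that $x_i^1$ and $y_i^2$ have color $0$. By Step 2, $x_iy_j\notin E$ for all $i,j$. Taking $j=i$ gives $x_i=y_i$, because $V_i$ is a clique. Hence $\{x_1,\dots,x_k\}$ is a solution.

($\Leftarrow$) Let $S$ be a solution. Give $p_h$ color $h$. Give $v^h$ color $0$ if $v\in S$, and color $h$ otherwise. Since $S$ is independent, this is proper on the edges of Steps 1 and 2.

Each cycle contains exactly one vertex $\hat v^h$ with $v\in S$, which we give color $h$. The rest of the cycle is a path, on which we alternate the other two colors. Exactly one of $v^h$ and $\hat v^h$ now has color $h$ for every $v$, so the coloring is proper. ∎

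Adding $q-3$ universal vertices to $H$ gives an equivalent instance of $q$-Coloring. The theorem follows from Corollary 3. ∎

## 5 Hamiltonian cycle

We give each vertex of $G$ one slot for every class. A red path visits the slots of a solution and checks that it is independent. A blue path collects all remaining slots. The blue path can only collect the slots of a vertex all at once, and this forces the red path to make consistent choices.

**Theorem 6.** *Directed Hamiltonian Cycle and Hamiltonian Cycle have no generalized kernel of size $O(n^{2-\varepsilon})$ for any $\varepsilon>0$, unless $\mathsf{NP\subseteq coNP/poly}$.*

*Proof.* Call the elements of $V\times[k]$ *slots*. We partition them in two ways: into *rows* $\{v\}\times[k]$, and into *layers* $L_{i,j}=V_i\times\{j\}$. Order the $k^2$ layers so that $L_{j,i}$ comes directly after $L_{i,j}$ whenever $i<j$.

Define a digraph $D$ on the slots and two further vertices, $\mathsf{start}$ and $\mathsf{end}$. Its arcs are colored, and parallel arcs of different colors are allowed.

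1. Add *red* arcs from $\mathsf{start}$ to all slots of the first layer, and from all slots of the last layer to $\mathsf{end}$. Add a red arc from each slot $(u,j)$ to each slot $(v,j')$ of the next layer for which $uv\notin E$.
2. For each $v\in V$, add the *blue* path $\mathsf{end},(v,1),\dots,(v,k),\mathsf{start}$. Add a blue arc from $(u,k)$ to $(v,1)$ for all $u\ne v$.

A *tour* is a Hamiltonian cycle of $D$ that consists of a red path from $\mathsf{start}$ to $\mathsf{end}$ and a blue path back.

**Claim 7.** *$D$ has a tour if and only if $G$ has a solution.*

*Proof.* ($\Rightarrow$) The blue path can enter a row only at its first slot and leave it only at its last slot, so it covers a union of whole rows. The red path therefore covers $S\times[k]$ for some $S\subseteq V$. As it visits exactly one slot per layer, $S$ contains exactly one vertex $v_i$ of each class $V_i$. For $i<j$, the red path goes directly from $(v_i,j)\in L_{i,j}$ to $(v_j,i)\in L_{j,i}$. Hence $v_iv_j\notin E$.

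($\Leftarrow$) If $S$ is a solution, then $S\times[k]$ has exactly one slot in each layer. Since $S$ is independent, these slots form a red path from $\mathsf{start}$ to $\mathsf{end}$. The blue path returns through the rows of the nonempty set $V\setminus S$, one after another. ∎

To eliminate the colors, we build a digraph $H$ on $3kN+2$ vertices. Replace each slot $x$ by a gadget $x^-\rightleftarrows x^0\rightleftarrows x^+$. For $x\in\{\mathsf{start},\mathsf{end}\}$, put $x^-=x^+=x$. Each red arc $(x,y)$ becomes $(x^+,y^-)$, and each blue arc $(x,y)$ becomes $(x^-,y^+)$.

**Claim 8.** *$H$ has a Hamiltonian cycle if and only if $D$ has a tour.*

*Proof.* ($\Rightarrow$) The only neighbors of $x^0$ are $x^-$ and $x^+$. A Hamiltonian cycle of $H$ thus crosses each gadget in one piece, and so yields a Hamiltonian cycle of $D$. If it enters a gadget by a red arc, it arrives at $x^-$ and departs from $x^+$, hence by a red arc. In the same way, a blue arc into a gadget is followed by a blue arc out of it. All arcs leaving $\mathsf{start}$ are red and all arcs leaving $\mathsf{end}$ are blue, so the cycle is a tour.

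($\Leftarrow$) Cross the gadgets on the red path from $x^-$ to $x^+$, and those on the blue path from $x^+$ to $x^-$. ∎

Corollary 3 now gives the directed case. For the undirected case, apply Karp's reduction [13] to $H$. It replaces each vertex $z$ by a path $z_{\rm in},z_{\rm mid},z_{\rm out}$ and each arc $(z,z')$ by the edge $z_{\rm out}z'_{\rm in}$. This gives an equivalent undirected instance with three times as many vertices, so Corollary 3 applies again. ∎

## 6 Dominating set

For each vertex $v$ and class $V_j$, one new vertex checks that if $v$ is selected, then so is a non-neighbor of $v$ in $V_j$. Recall that Nonblocker asks for a large set whose complement is dominating.

**Theorem 9.** *Dominating Set, Connected Dominating Set, Nonblocker, and Max Leaf Spanning Tree have no generalized kernel of size $O(n^{2-\varepsilon})$ for any $\varepsilon>0$, even on split graphs, unless $\mathsf{NP\subseteq coNP/poly}$.*

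*Proof.* Construct a connected split graph $H$ on $(k+1)N$ vertices.

1. Turn $V$ into a clique.
2. For all $i,j\in[k]$ and $v\in V_i$, add a *checker* $c_{v,j}$ with neighborhood
$$(V_i\setminus\{v\})\ \cup\ \{u\in V_j: uv\notin E\}.$$

Note that for $v\in V_i$, the neighborhood of $c_{v,i}$ is exactly $V_i$.

**Claim 10.** *Every solution of $G$ is a connected dominating set of $H$. If $H$ has any dominating set of size at most $k$, then $G$ has a solution.*

*Proof.* A solution $S$ is a clique in $H$ and dominates $V$. Consider a checker $c_{v,j}$. If $v\notin S$, it is dominated by the vertex of $S$ in the class of $v$. If $v\in S$, it is dominated by the vertex of $S$ in $V_j$.

Conversely, let $S$ dominate $H$ with $|S|\le k$. Each checker has a neighbor in the clique $V$, and that neighbor dominates everything the checker does. We may therefore assume $S\subseteq V$. Every class is the neighborhood of a checker, so $S$ consists of exactly one vertex $v_i$ from each $V_i$. For $i\ne j$, the checker $c_{v_i,j}$ is not dominated from $V_i\setminus\{v_i\}$. It must be dominated by $v_j$, which means that $v_iv_j\notin E$. ∎

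Corollary 3 gives the bound for both domination problems. The other two follow by asking for a nonblocker of size at least $n-k$, or a spanning tree with at least $n-k$ leaves, where $n=|V(H)|\geq 3$. For the latter, note that the internal vertices of a spanning tree of $H$ form a connected dominating set. Conversely, a spanning tree of a connected dominating set extends to $H$ by attaching all other vertices as leaves. ∎

As observed in [10], it follows that Nonblocker and Max Leaf Spanning Tree, parameterized by the solution size $p\le n$, have no kernels with $O(p^{2-\varepsilon})$ edges under the same assumption. Isolated vertices are irrelevant to the first problem and make the second trivial. Such a kernel could therefore be written in $O(n^{2-\varepsilon}\log n)$ bits, contradicting Theorem 9.

## 7 $d$-Hypergraph 2-Colorability and $d$-NAE-SAT

An instance of $d$-NAE-SAT consists of clauses with at most $d$ literals. It asks for an assignment under which every clause contains both a true and a false literal. The case without negations is $d$-Hypergraph 2-Colorability.

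The upper bound below is the polynomial argument of Jansen and Pieterse [12], which superseded their original proof, with a slightly different polynomial. The lower bound reproves the CNF-SAT bound of [6] using a multidimensional table as in [5], and then applies a standard reduction (see [9]).

**Theorem 11.** *For fixed $d\ge2$, both problems have kernels with at most $n^{d-1}+1$ clauses or hyperedges, and hence with $O(n^{d-1}\log n)$ bits. For $d\ge4$, the $d$-NAE-SAT problem has no generalized kernel of size $O(n^{d-1-\varepsilon})$ for any $\varepsilon>0$, unless $\mathsf{NP\subseteq coNP/poly}$.*

*Proof.* *Upper bound.* We may assume that no clause is empty. Work over $\mathbb F_2$ and read $\neg x$ as $1+x$. A clause $(\ell_1,\dots,\ell_r)$ is NAE-satisfied exactly when $\prod_{i=2}^r(1+\ell_1+\ell_i)$ vanishes. Using $x^2=x$, these products become multilinear polynomials of degree at most $d-1$. They span a space of dimension at most $\sum_{i<d}\binom ni\le n^{d-1}+1$.

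By Gaussian elimination, keep a set of clauses whose polynomials form a basis of this space. A common zero of the basis is a zero of all the polynomials, so the set of satisfying assignments is unchanged.

*Lower bound.* Put $r=d-1\ge3$ and $s=\lceil t^{1/r}\rceil$, and take $t$ instances of 3-SAT on a common set of $m$ variables. After repeating inputs and literals, we have formulas $F_{\mathbf i}$ for $\mathbf i=(i_1,\dots,i_r)\in[s]^r$, with exactly $r$ literals per clause. Introduce variables $y_{h,i}$ and $z_{h,i,\ell}$ for all $h\in[r]$, $i\in[s]$, and literals $\ell$. Let $F$ consist of the following clauses:

1. $y_{h,1}\vee\dots\vee y_{h,s}$ for each $h$;
2. $\neg z_{h,i,\ell}\vee\neg y_{h,i}\vee\ell$ for all $h,i,\ell$;
3. $z_{1,i_1,\ell_1}\vee\dots\vee z_{r,i_r,\ell_r}$ for each $\mathbf i$ and each clause $\ell_1\vee\dots\vee\ell_r$ of $F_{\mathbf i}$.

Given an assignment that satisfies $F$, choose $\mathbf i$ such that all $y_{h,i_h}$ are true. The clauses of types 2 and 3 show that $F_{\mathbf i}$ is satisfied.

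Conversely, take an assignment that satisfies $F_{\mathbf i}$. Make $y_{h,i}$ true exactly when $i=i_h$, and give $z_{h,i,\ell}$ the value of $\neg y_{h,i}\vee\ell$. This satisfies types 1 and 2, and the type-3 clauses from $F_{\mathbf i}$. Any other index vector differs from $\mathbf i$ in some coordinate $h$, and the $h$-th literal of each of its type-3 clauses is true.

Split the clauses of type 1 into clauses of size at most three in the usual way, using at most $s$ new variables each. Then add one new variable $w$ to every clause. Complementing an assignment preserves NAE-satisfaction, so we may take $w$ to be false. The result is therefore NAE-satisfiable exactly when $F$ is satisfiable. It has $O(ms)$ variables and clauses of size at most $d$, so Theorem 1 applies with degree $d-1$. ∎

## 8 Conclusion

The quadratic lower bounds of [10] all follow from a single composition. To add a problem to the list, it suffices to give an ordinary reduction from Multicolored Independent Set with $O(kN)$ vertices. The proof of Corollary 3 even allows $N\cdot k^{O(1)}$ vertices. We have not addressed the edge-based problems raised in [10], such as Max Cut, and it would be interesting to know whether they admit reductions of this size.
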